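\documentclass[a4paper,11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{observation}{Observation}

\newcommand{\lcp}{\mathit{lcp}}
\newcommand{\lcs}{\mathit{lcs}}
\newcommand{\per}{\mathit{per}}
\newcommand{\rev}[1]{{#1}^{\mathit{R}}}
\newcommand{\Advance}{\mathsf{Advance}}
\newcommand{\Match}{\mathsf{Match}}
\newcommand{\A}{\mathcal{A}}

\title{Longest palindromic substring after any number of block edits\\ in optimal time and space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
  We study how to preprocess a string $T$ of length $n$ so that a longest palindromic substring (LPS) of an edited copy of $T$ can be reported quickly.
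  Funakoshi, Nakashima, Inenaga, Bannai, and Takeda [TCS 2021] showed that $O(n)$ preprocessing time gives $O(\ell+\log\log n)$ query time when one substring is replaced by a string of length $\ell$.
  For several edits, the known bounds have polylogarithmic overheads.
  We give a deterministic data structure that is built in $O(n/\log_\sigma n)$ time and space, where $\sigma = n^{O(1)}$ is the alphabet size and strings are packed.
  Given any $k$ block edits whose new blocks have total length $\ell$, it reports an LPS of the edited string in $O(k+\ell/\log_\sigma n)$ worst-case time.
  The preprocessing time, the space, and the query time are all optimal.
  In particular, one block edit takes $O(1+\ell)$ time over every integer alphabet.
  The bounds remain valid when substrings of $T$ may also be moved, copied, or reversed, and they extend to reverse-complement palindromes.
\end{abstract}

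\section{Introduction}

A \emph{palindrome} is a string equal to its own reversal.
Manacher's algorithm~\cite{Manacher} finds a \emph{longest palindromic substring} (\emph{LPS}) of a string $T$ of length $n$ in $O(n)$ time.
When the characters come from an alphabet of size $\sigma$ and are packed into machine words, $O(n/\log_\sigma n)$ time suffices~\cite{CPR}.

Funakoshi et al.~\cite{FNIBT} asked how fast an LPS can be found after an edit.
In their setting $T$ is preprocessed once, and each query describes an edit of the original $T$.
With $O(n)$ preprocessing time and space, they answer a query for a single-character edit in $O(\log(\min\{\sigma,\log n\}))$ time, or in $O(1)$ time if the preprocessing is randomized.
For a \emph{block edit}, which replaces an arbitrary substring by a string of length $\ell$, their query time is $O(\ell+\log\log n)$.
The term $\log\log n$ comes from searching among the $O(\log n)$ groups of palindromes that end next to the edit.
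To our knowledge, this is still the best bound for a block edit.

We remove this term, and we do so for any number of edits.
After deterministic preprocessing in $O(n/\log_\sigma n)$ time and space, our algorithm handles $k$ block edits with new blocks of total length $\ell$ in
\[
  O(k+\ell/\log_\sigma n)
\]
worst-case time (Theorem~\ref{thm:main}).
Thus the preprocessing takes time proportional to reading $T$, and a query takes time proportional to reading the query.
For every integer alphabet of polynomial size, the two bounds are at most $O(n)$ and $O(k+\ell)$.
More generally, the query string may be any concatenation of $k$ substrings of $T$, reversed substrings of $T$, and new strings.
We show that the bounds are optimal, and that the assumption of an integer alphabet cannot be dropped.
A short reduction covers reverse-complement palindromes, which answers a question from~\cite{FNIBT}.

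Two ideas lead to the query time.
First, let $M$ be the length of the longest palindrome inside a single part of the query string.
Only palindromes longer than $M$ remain of interest, and their centers form $O(k)$ arithmetic progressions.
So only one scale of lengths has to be examined.
Second, finding and extending these palindromes requires comparing substrings of the query string, and one comparison can cross $\Theta(k)$ parts.
We run Manacher's algorithm on small sets of centers that are closed under reflection, and we merge the parts that a comparison has crossed.
This makes the amortized cost of a comparison constant.

\subsection*{Related Work}

Queries after an edit were introduced by Amir et al.~\cite{ACIPR} for the longest common factor problem.
Amir, Charalampopoulos, Pissis, and Radoszewski~\cite{ACPR} considered concatenations of $k$ substrings of $T$ and single characters.
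They find an LPS of such a string in $O(k\,\mathrm{polylog}\,n)$ time after $O(n\,\mathrm{polylog}\,n)$-time preprocessing.
We follow their division of the problem into palindromes inside a part and palindromes across parts.
Amir and Boneh~\cite{AB} maintain an LPS under permanent substitutions in polylogarithmic time per substitution.
As in~\cite{FNIBT}, our edits are not permanent.

An \emph{internal} LPS query asks for an LPS of a substring of $T$.
Mitani et al.~\cite{MMSH} answer it in $O(1)$ time with $O(n)$ words.
Mieno, I, and Stancanelli~\cite{MIS} answer it in $O(\log n)$ time with $O(n)$ bits, for any alphabet.
Along the way we obtain $O(1)$ time with $O(n\log\sigma)$ bits (Lemma~\ref{lem:internal}).
For constant alphabets this combines the query time of the former result with the space of the latter.

We use the longest common extension queries of Kempa and Kociumaka~\cite{KK} and the internal pattern matching queries of Kociumaka et al.~\cite{KRRW} as black boxes.
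Our treatment of lists of substrings, in which long members serve as anchors and short members are merged, is in the spirit of Gawrychowski's pattern matching in LZW-compressed strings~\cite{Gaw}.

\section{Preliminaries}

\subsection{String Notations}

Positions start at $0$.
For a string $U$ and an interval $I=[a,b)$ of positions, we write $U[I]=U[a..b)=U[a]\cdots U[b-1]$.
The reversal of $U$ is $\rev{U}$.
The lengths of the longest common prefix and suffix of $U$ and $V$ are $\lcp(U,V)$ and $\lcs(U,V)$.

A positive integer $p$ is a \emph{period} of $U$ if $U[x]=U[x+p]$ whenever both positions exist.
The smallest period is $\per(U)$.
A non-empty string $U$ is \emph{periodic} if $\per(U)\le |U|/2$, and \emph{aperiodic} otherwise.
If $p$ and $q$ are periods of $U$ and $p+q\le |U|$, then $\gcd(p,q)$ is also a period~\cite{FW}.

When $U$ is understood, we say that an interval $I$ is a palindrome, or has period $p$, if $U[I]$ does.
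If two intervals with period $p$ share at least $p$ positions, then their union has period $p$.
Intervals $[a,b)$ and $[a',b')$ are \emph{concentric} if $a+b=a'+b'$.
A palindrome is \emph{maximal} if no longer palindrome of $U$ is concentric with it.
The \emph{reflection} in a palindrome $[l,r)$ maps each subinterval $[a,b)$ to $[l+r-b,\,l+r-a)$, which spells $\rev{U[a..b)}$.

\subsection{Our Problems}

All characters of $T$ and of the queries belong to $\{0,\ldots,\sigma-1\}$, where $2\le\sigma\le n^{O(1)}$.
We use the word RAM with words of $\Omega(\log n)$ bits, and assume that a position in a query string fits in $O(1)$ words.
Strings are \emph{packed}, with $\lceil\log\sigma\rceil$ bits per character.
Unpacked strings can be packed in linear time.
Space is measured in words, and all our algorithms are deterministic.

For $k\ge1$, a \emph{$(k,\ell)$-ELPS query} lists $k$ disjoint, possibly empty intervals of $T$ from left to right, each with a possibly empty replacement string.
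The replacement strings have total length $\ell$.
The answer is the position and the length of an LPS of the edited string.
The 1-ELPS and $\ell$-ELPS queries of~\cite{FNIBT} are cases of $k=1$.

\subsection{Computing with Pieces}

Let
\[
  \tau=\max\left\{1,\left\lfloor \frac{\log n}{8\lceil\log\sigma\rceil}\right\rfloor\right\}=\Theta(\log_\sigma n).
\]
A \emph{piece} is either a substring of $T$ or $\rev{T}$, given by its endpoints, or an explicit packed string of length at most $\tau$.

\begin{lemma}[\cite{KK,KRRW}]\label{lem:tools}
  After $O(n/\tau)$-time preprocessing of $T$, the following operations on pieces $Y$ and $Z$ take $O(1)$ time.
  \begin{enumerate}
    \item[(a)] Obtain $\rev{Y}$, or a given substring of $Y$, as a piece.
    \item[(b)] Compute $\lcp(Y,Z)$ and $\lcs(Y,Z)$.
    \item[(c)] Decide whether $Y$ is periodic, and if so compute $\per(Y)$.
    \item[(d)] If $|Z|<2|Y|$, compute the starting positions of $Y$ in $Z$ as an arithmetic progression.
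    \item[(e)] If $|Y|\le\tau$, compute an LPS of $Y$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  Consider first arguments of length at most $2\tau$.
  If $\tau=1$, the operations are trivial.
  Otherwise each argument has at most $\frac14\log n$ bits, and we tabulate all answers in $O(\sqrt n\,\mathrm{polylog}\,n)$ time.
  This covers (e) and every operation with an explicit argument, since at most $2\tau$ characters of the other argument are then relevant.
  It also lets us build the packed string $T\rev{T}$ in $O(n/\tau)$ time.

  For substrings of $T$ and $\rev T$, operation (a) is arithmetic on endpoints.
  Operation (b) is a longest common extension query~\cite{KK} on $T\rev{T}$, and (d) is an internal pattern matching query~\cite{KRRW}.
  A prefix-suffix query~\cite{KRRW} returns, as an arithmetic progression, the lengths in $[d,2d)$ of the prefixes of $Y$ that are also suffixes of $Y$.
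  Taking $d=\lceil |Y|/2\rceil$ gives (c).
  Each of these three structures has $O(1)$ query time and a deterministic $O(n/\log_\sigma n)$-time construction from the packed text.
\end{proof}

From now on we assume this preprocessing.
A \emph{$k$-piece string} is a string given as a list of $k$ non-empty pieces.
The $\lcp$ or $\lcs$ of two of its substrings, either of which may be reversed, can be found in $O(k)$ time: every application of Lemma~\ref{lem:tools}(b) finds a mismatch or exhausts a piece.
We call this \emph{scanning}.
Scanning also extends a palindrome, or an interval with a given period, as far as possible in $O(k)$ time.

A family of intervals is \emph{thin} if every position belongs to $O(1)$ of them.
The constant will always be absolute.

\begin{observation}\label{obs:thin}
  Let $I_1,\ldots,I_q$ be a thin family of intervals of a $k$-piece string $U$, sorted by left endpoint.
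  Then $U[I_1],\ldots,U[I_q]$ consist of $O(k+q)$ pieces in total, and their lists can be produced in $O(k+q)$ time.
\end{observation}

Indeed, all but one of the pieces that meet $I_j$ start in $I_j$, and one sweep finds the first piece of every interval.

\subsection{Properties of Palindromes}

We call a two-sided infinite string $G$ \emph{$s$-symmetric} if $G[x]=G[s-1-x]$ for all integers $x$.
If $G$ has period $p$, then both sides of this equation have period $p$ in $x$, so it suffices to check $p$ consecutive values of $x$.
This gives the following.

\begin{observation}\label{obs:sym}
  Let $H$ be an interval of $U$ with period $p\le |H|$, and let $G$ be the two-sided infinite string with period $p$ that agrees with $U$ on $H$.
  A subinterval $[a,b)$ of $H$ with $b-a\ge p$ is a palindrome iff $G$ is $(a+b)$-symmetric.
  In that case every subinterval $[a',b')$ of $H$ with $a'+b'\equiv a+b \pmod p$ is a palindrome.
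\end{observation}

Fix a length $\mu\ge1$ and let $\delta=\lfloor\mu/4\rfloor$.
Sort the starting positions of the palindromes of length $\mu$ in a string, and cut the list wherever two neighbors differ by more than $\delta$.
We call the resulting sublists \emph{$\mu$-chains}.
The next lemma is a form of known periodicity properties of palindromes~\cite{ABG,MIISNH}.
The role of the middle elements appears in~\cite{RS} and in the appendix of~\cite{FNIBT}.
We include a proof of the form that we need.

\begin{lemma}\label{lem:chain}
  Let $x_1<\cdots<x_t$ be a $\mu$-chain, and let $[x_j-e_j,\,x_j+\mu+e_j)$ be the maximal palindrome concentric with $[x_j,x_j+\mu)$.
  \begin{enumerate}
    \item[(i)] The chain is an arithmetic progression.
    \item[(ii)] The largest $e_j$ is attained at $j=\lfloor (t+1)/2\rfloor$ or at $j=\lceil (t+1)/2\rceil$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  Both claims are trivial for $t\le2$, so let $t\ge3$.
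  If $x$ and $x+d$ are neighbors in the chain, then $[x,x+d+\mu)$ has period $2d$.
  Indeed, for $x\le i<x+\mu-d$, reflecting $i$ in the first palindrome and then in the second gives $i+2d$.

  (i) Let $y-d$, $y$, $y+d'$ be consecutive elements, and let $g=\gcd(d,d')$.
  The interval $[y,y+\mu)$ has periods $2d$ and $2d'$, whose sum is at most $\mu$.
  Hence it has period $2g$.
  It contains a full period of each of $[y-d,y+\mu)$ and $[y,y+d'+\mu)$, so these intervals and their union have period $2g$ as well.
  By Observation~\ref{obs:sym}, palindromes of length $\mu$ start at $y-g$ and $y+g$.
  Thus $d=g=d'$.

  (ii) Let $d$ be the common difference.
  The interval $[x_1,x_t+\mu)$ has period $2d$, so Observation~\ref{obs:sym} gives $e_j\ge(j-1)d$ for $j\le(t+1)/2$.
  For $j\le t/2$ we have $e_j<jd$.
  Otherwise the $j$th maximal palindrome would contain $[x_{2j},x_{2j}+\mu)$ and reflect it to a palindrome starting at $x_1-d$, although $x_1$ is the first element of its chain.
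  Hence $e_1<\cdots<e_{\lfloor(t+1)/2\rfloor}$.
  The other half of the chain is symmetric.
\end{proof}

\section{Algorithm for Concatenations}\label{sec:concat}

This section deals with the palindromes that are too long to occur inside a piece.

\begin{theorem}\label{thm:concat}
  Suppose we are given a $k$-piece string $S$ and an integer $M$ such that no piece contains a palindrome longer than $M$.
  In $O(k)$ time we can decide whether $S$ contains a palindrome longer than $M$, and if so find an LPS of $S$.
\end{theorem}

Taking for $M$ the largest LPS length of a piece, we obtain the following.

\begin{corollary}\label{cor:concat}
  Given a $k$-piece string $S$ and an LPS of each piece, we can find an LPS of $S$ in $O(k)$ time.
\end{corollary}

Sections~\ref{sec:cursor}--\ref{sec:manacher} develop three tools.
Section~\ref{sec:fixed} uses them to find the palindromes of lengths $M+1$ and $M+2$, and Section~\ref{sec:extend} extends those palindromes.

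\subsection{Repeated Comparisons}\label{sec:cursor}

A \emph{cursor} on a string $U$ is a position $c$, initially $0$, with two operations.
For $c\le y\le|U|$, the operation $\Advance(y)$ sets $c$ to $y$.
For a piece $F$, the operation $\Match(F)$ returns $e=\lcs(U[0..c),F)$ and decreases $c$ by $e$.

\begin{lemma}\label{lem:cursor}
  Any sequence of $t$ cursor operations on a $k$-piece string can be executed online in $O(k+t)$ total time.
\end{lemma}

\begin{proof}
  We keep two stacks of pieces, $\mathcal L$ and $\mathcal R$, which spell $U[0..c)$ and $U[c..|U|)$.
  Their tops are adjacent to the cursor.
  Initially $\mathcal R$ is a copy of the list of $U$.

  $\Advance$ moves some number $j$ of whole pieces from $\mathcal R$ to $\mathcal L$, and splits at most one further piece between the stacks.

  $\Match(F)$ compares $F$, from right to left, with the pieces on $\mathcal L$ by Lemma~\ref{lem:tools}(b).
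  It pops the $j$ pieces that match entirely and shortens at most one more.
  The removed characters spell the suffix of $F$ of length $e$.
  If $e>0$, we push that suffix onto $\mathcal R$ as a \emph{single} piece.

  Either operation takes $O(j+1)$ time and changes the potential $|\mathcal L|+2|\mathcal R|$ by at most $2-j$.
  The potential starts at $2k$ and is never negative.
\end{proof}

\subsection{Finding Markers}

A \emph{marker set} is a set of non-empty strings of one common length that is closed under reversal.
Its \emph{markers} in $U$ are the intervals of $U$ that spell a member of the set.
Marker sets are never stored; we only compute their markers.

With a string $Z$ of length $m\ge1$ we associate a marker set $\A(Z)$.
\begin{itemize}
  \item If $Z$ is aperiodic, then $\A(Z)=\{Z,\rev Z\}$.
  \item If $Z$ is periodic and $p=\per(Z)$, then $\A(Z)$ consists of all strings of length $m+1$ that do not have period $p$, but whose prefix or suffix of length $m$ does.
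\end{itemize}
In the periodic case, the markers in $U$ are exactly the intervals
\begin{equation}\label{eq:ends}
  [a-1,\,a+m) \quad\text{and}\quad [b-m,\,b+1)
\end{equation}
that fit in $U$, where $[a,b)$ ranges over the inclusion-maximal intervals with period $p$ and length at least $m$.

\begin{observation}\label{obs:marker}
  Let $U[J]=Z$, and let $I\supseteq J$ be an interval of $U$.
  If $Z$ is aperiodic, then $J$ is a marker of $\A(Z)$.
  If $Z$ is periodic, let $[a,b)$ be the maximal interval with period $\per(Z)$ that contains $J$.
  Then either $I\subseteq[a,b)$, or $I$ contains one of the two markers~\eqref{eq:ends}.
\end{observation}

\begin{lemma}\label{lem:markers}
  Let $Z$ be a piece of length $m\ge1$, and let $U$ be a $k$-piece string.
  The markers of $\A(Z)$ in $U$ form a thin family of size $O(|U|/m)$.
  They can be listed from left to right in $O(k+|U|/m)$ time.
\end{lemma}

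\begin{proof}
  If $Z$ is aperiodic, two occurrences of $Z$ start more than $m/2$ apart, and the same holds for $\rev Z$.
  If $Z$ is periodic with $p=\per(Z)$, two maximal intervals with period $p$ share fewer than $p\le m/2$ positions.
  If both have length at least $m$, their left ends are thus more than $m/2$ apart, and so are their right ends.
  In both cases the family is thin, which implies the bound on its size.
  The algorithm has three cases.

  \medskip\noindent\textbf{Case 1: $Z$ is periodic.}
  Let $D=\{x\in[0,|U|-p) \mid U[x]\ne U[x+p]\}$.
  An interval $[a,b)$ of length at least $m$ has period $p$ iff $[a,b-p)$ avoids $D$.
  By~\eqref{eq:ends}, it suffices to find the maximal subintervals of $[0,|U|-p)$ that avoid $D$ and have length at least $m-p$.

  Cut $[0,|U|-p)$ at the multiples of $m-p$, and at $y$ and $y-p$ for each piece boundary $y$.
  Since $m-p\ge m/2$, merging these three sorted lists gives $O(k+|U|/m)$ segments.
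  Each segment lies in one piece, and so does its shift by $p$.
  Hence Lemma~\ref{lem:tools}(b) gives the first and the last element of $D$ in each segment, if there are any, in $O(1)$ time.
  Fewer than $m-p$ positions lie between these two elements.
  Therefore the required subintervals are exactly the gaps of length at least $m-p$ left by the elements found.

  \medskip\noindent\textbf{Case 2: $Z$ is aperiodic and $k=1$.}
  We apply Lemma~\ref{lem:tools}(d), for $Z$ and for $\rev Z$, to the substrings of $U$ of length $2m-1$ that start at multiples of $m$, truncated at the end of $U$.

  \medskip\noindent\textbf{Case 3: $Z$ is aperiodic and $k$ is arbitrary.}
  We find the occurrences of $Z$; those of $\rev Z$ are found in the same way.
  Let $h=\lceil m/2\rceil$.
  For each multiple $s$ of $h$ with $0\le s\le|U|-m$, let
  \[
    W_s=[s,\,s+h-1+m)\cap[0,|U|), \qquad C_s=[s+h-1,\,s+m).
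  \]
  The intervals $W_s$ form a thin family.
  We extract them by Observation~\ref{obs:thin}.
  If $k_s$ is the number of pieces of $U[W_s]$, then $\sum_s k_s=O(k+|U|/m)$.

  Fix $s$.
  Every occurrence of $Z$ that starts in $[s,s+h)$ lies in $W_s$ and contains $C_s$.
  Let $Y=U[J]$ be a longest piece of $U[C_s]$.
  As $|C_s|>m/2$, we have $|Y|\ge m/(2k_s)$.
  We select at most two markers of $\A(Y)$.
  If $Y$ is aperiodic, we select $J$.
  Otherwise we extend the period $\per(Y)$ from $J$ inside $W_s$ by scanning, and select the markers at the two ends of the extension that fit in $W_s$.
  In this case $\per(Y)\le m/2$, so $\per(Y)$ is not a period of $Z$.
  By Observation~\ref{obs:marker} applied to $U[W_s]$, in both cases every occurrence of $Z$ that starts in $[s,s+h)$ contains a selected marker.

  If an occurrence starting at $x$ contains a selected marker starting at $y$, then a marker of $\A(Y)$ starts at position $y-x$ of $Z$.
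  Since $Z$ is a single piece, Case~1 or Case~2 lists the markers of $\A(Y)$ in $Z$ in $O(1+m/|Y|)=O(k_s)$ time.
  This leaves $O(k_s)$ candidates for $x$, in at most two sorted lists.
  We merge the lists and keep the candidates with $s\le x<s+h$ and $x+m\le|U|$.

  Over all $s$, we obtain a sorted list of $O(k+|U|/m)$ candidates.
  We verify them in increasing order with one cursor on $U$.
  For a candidate $x$ we call $\Advance(x+m)$, and accept $x$ iff $\Match(Z)$ returns $m$.
  By Lemma~\ref{lem:cursor} this takes $O(k+|U|/m)$ time.
\end{proof}

\subsection{Maximal Palindromes that Contain a Marker}\label{sec:manacher}

Manacher's algorithm saves work at a center by consulting the reflected center.
It can therefore be restricted to a set of centers that is closed under the relevant reflections.
Markers supply such a set.

\begin{lemma}\label{lem:manacher}
  Let $U$ be a $k$-piece string.
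  Suppose we are given the sorted list of all $q$ markers in $U$ of some marker set, and that they form a thin family.
  Then we can list all maximal palindromes of $U$ that contain a marker in $O(k+q)$ time.
\end{lemma}

\begin{proof}
  Let the markers be $[x_i,x_i+m)$ with $x_1<\cdots<x_q$.
  We call the intervals
  \[
    [x_1,x_1+m),\ [x_1,x_2+m),\ [x_2,x_2+m),\ [x_2,x_3+m),\ \ldots,\ [x_q,x_q+m)
  \]
  \emph{spans}, and we call a span a \emph{seed} if it is a palindrome.
  A position of $[x_i,x_{i+1}+m)$ lies in $[x_i,x_{i+1})$ or in the $(i+1)$th marker, so the spans form a thin family.
  By Observation~\ref{obs:thin} and scanning, we find the seeds in $O(k+q)$ time.
  Let them be $[a_1,b_1),\ldots,[a_t,b_t)$ in the above order.
  Both $a_j$ and $b_j$ are non-decreasing in $j$, and $a_j+b_j$ is strictly increasing.
  Let $P_j$ be the maximal palindrome concentric with seed $j$.

  \medskip\noindent\textbf{Reflections of seeds.}
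  Let $I$ be a palindrome that contains a marker.
  The markers inside $I$ are consecutive in the list.
  As the marker set is closed under reversal, the reflection in $I$ permutes these markers and reverses their order.
  Hence the span formed by the middle marker, or by the two middle markers, is concentric with $I$ and is a seed.
  It follows that the palindromes to be listed are exactly $P_1,\ldots,P_t$.

  The reflection also maps the spans inside $I$ to spans, and thus the seeds inside $I$ to seeds.
  These seeds have consecutive indices, and their order is reversed.
  For $I=P_i$ the reflection fixes seed $i$.
  Therefore, if seed $j$ lies inside $P_i$, then its reflection in $P_i$ is seed $2i-j$.

  \medskip\noindent\textbf{The main loop.}
  We compute $P_1,\ldots,P_t$ in this order.
  An \emph{extension} takes a palindrome and finds the maximal palindrome concentric with it by comparisons.
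  We obtain $P_1$ by an extension of seed $1$.
  For $j>1$, let $P_i=[l,r)$ be the result of the latest extension.
  Note that $a_j\ge a_i\ge l$ and $a_j+b_j>l+r$.
  \begin{enumerate}
    \item[(1)] If $b_j>r$, we obtain $P_j$ by an extension of $[a_j,b_j)$.
    \item[(2)] Otherwise seed $j$ lies inside $P_i$, and $P_{2i-j}=[l',r')$ is already known.
      \begin{enumerate}
        \item[(2-a)] If $l'>l$, then $r'<r$, because $l'+r'<l+r$.
          So $P_i$ contains $P_{2i-j}$ and the two different characters next to it.
          Hence $P_j$ is the reflection of $P_{2i-j}$ in $P_i$.
        \item[(2-b)] If $l'\le l$, then the prefix of $P_i$ concentric with seed $2i-j$ is a palindrome.
          So is its reflection $[a_j+b_j-r,\,r)$, and we obtain $P_j$ by an extension of this interval.
      \end{enumerate}
  \end{enumerate}
  Every extension after the first starts from an interval $[l_0,r_0)$ with $l_0\ge l$ and $r_0\ge r$.

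  \medskip\noindent\textbf{Cost of the extensions.}
  We represent the left end by a cursor on $U$, and the right end by a pointer into the original list of $U$.
  To extend $[l_0,r_0)$, we call $\Advance(l_0)$ and move the pointer forward to $r_0$.
  Both moves are allowed by the inequalities above.
  While the pointer is not at the end of $U$, let $F$ be the rest of the piece at the pointer.
  We call $\Match(\rev F)$, move the pointer forward by the returned value $e$, and stop if $e<|F|$.

  The pointer never moves backward, and every call of $\Match$ either ends an extension or takes the pointer to the end of an original piece.
  Thus there are $O(k+t)$ cursor operations.
  Since $t\le 2q$, they take $O(k+q)$ time by Lemma~\ref{lem:cursor}.
\end{proof}

\subsection{Palindromes of a Fixed Length}\label{sec:fixed}

\begin{lemma}\label{lem:local}
  Let $\mu\ge1$ and $\delta=\lfloor\mu/4\rfloor$, and let $U$ be a $k$-piece string with $\mu\le|U|\le\mu+\delta$.
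  The starting positions of the palindromes of length $\mu$ in $U$ form a possibly empty arithmetic progression, which can be computed in $O(k)$ time.
\end{lemma}

\begin{proof}
  The starting positions lie in $[0,\delta]$.
  They therefore form at most one $\mu$-chain, which is an arithmetic progression by Lemma~\ref{lem:chain}.

  Every interval of length $\mu$ in $U$ contains $[\delta,\mu)$, and $\mu-\delta\ge|U|/2$.
  Let $Z=U[z..z+m)$ be a longest piece of $U[\delta..\mu)$, so that $|U|/m\le2k$.
  By Lemmas~\ref{lem:markers} and~\ref{lem:manacher}, we list in $O(k)$ time the maximal palindromes of $U$ that contain a marker of $\A(Z)$.
  From each of them whose length is at least $\mu$ and has the parity of $\mu$, we take the central part of length $\mu$.
  This finds every palindrome of length $\mu$ that contains a marker.
  If $Z$ is aperiodic, there are no others.

  Suppose that $Z$ is periodic, and let $p=\per(Z)$.
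  By scanning, we find the maximal interval $H$ with period $p$ that contains $[z,z+m)$.
  By Observation~\ref{obs:marker}, the remaining palindromes lie in $H$.
  Let $G$ be as in Observation~\ref{obs:sym}, and let $P=Z[0..p)$.
  Checking the definition on $[z,z+p)$ shows that $G$ is $s$-symmetric iff $G[s-z-p..s-z)=\rev P$.
  This holds iff $\rev P$ occurs in $Z[0..2p-1)$ at position $(s-2z)\bmod p$.
  The $p$ rotations of $P$ are distinct because $p$ is the smallest period of $Z$.
  So $\rev P$ occurs in $Z[0..2p-1)$ at no more than one position $o$, which Lemma~\ref{lem:tools}(d) finds.

  Note that $\mu\ge p$.
  If $o$ does not exist, then $H$ contains no palindrome of length $\mu$.
  Otherwise these palindromes are the intervals $[x,x+\mu)\subseteq H$ with
  \[
    2x+\mu\equiv 2z+o \pmod p .
  \]
  The solutions $x$, if any, form a progression with difference $p$ or $p/2$, which we compute in $O(1)$ time.

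  The required set is now the union of $O(k)$ single positions and at most one progression.
  Its two smallest elements and its largest element determine it, and we find them in $O(k)$ time.
\end{proof}

\subsection{The Longest Extension}\label{sec:extend}

We now apply Lemma~\ref{lem:manacher} a second time, with the ends of the chains as markers.

\begin{proof}[Proof of Theorem~\ref{thm:concat}]
  A palindrome longer than $M$ has a central part of length $M+1$ or $M+2$.
  It thus suffices to find, for each $\mu\in\{M+1,M+2\}$, a longest palindrome that has a central part of length $\mu$, or to learn that there is none.
  Fix $\mu$ and let $\delta=\lfloor\mu/4\rfloor$.
  Then $\mu<4(\delta+1)$.

  \medskip\noindent\textbf{Step 1: Computing the chains.}
  Divide the positions of $S$ into cells $[s,s+\delta]$, where $s$ is a multiple of $\delta+1$.
  As $\mu>M$, every palindrome of length $\mu$ crosses a piece boundary, so it starts in one of the $\mu-1$ positions before a boundary.
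  These positions meet $O(k)$ cells, which we list from left to right.
  For each listed cell we take the interval $[s,s+\delta+\mu)\cap[0,|S|)$, unless it is shorter than $\mu$.
  These intervals form a thin family.
  By Observation~\ref{obs:thin} and Lemma~\ref{lem:local}, in $O(k)$ total time we obtain for each listed cell the progression of starting positions in it.

  Each progression belongs to a single chain.
  We join successive non-empty progressions whenever the gap between them is at most $\delta$.
  This gives all $\mu$-chains of $S$.
  There are $O(k)$ of them, and by Lemma~\ref{lem:chain}(i) each is stored in $O(1)$ words.

  \medskip\noindent\textbf{Step 2: Extensions that stay near their chain.}
  The \emph{region} of a chain $x_1<\cdots<x_t$ is $[x_1-\delta,\,x_t+\mu+\delta)\cap[0,|S|)$.
  If the region contains a position $y$, then $[x_1,x_t]$ meets $(y-\mu-\delta,\,y+\delta]$.
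  The latter interval has fewer than $6(\delta+1)$ positions, while distinct chains are more than $\delta$ apart.
  Hence the regions form a thin family.
  For each chain, we extend the palindromes of its one or two middle elements as far as possible inside the region, by scanning.
  By Observation~\ref{obs:thin} this takes $O(k)$ total time.

  \medskip\noindent\textbf{Step 3: Extensions that leave their region.}
  Let $\mathcal B$ be the set of strings $W$ of length $\mu+2\delta$ with the following property: a palindrome of length $\mu$ starts at position $\delta$, and it is the leftmost or the rightmost palindrome of length $\mu$ in $W$.
  This is a marker set.
  Its markers in $S$ are exactly the intervals $[x-\delta,\,x+\mu+\delta)$ that fit in $S$, where $x$ is the first or the last element of a chain.
  Step~1 therefore gives their sorted list.
  Each chain contributes at most two markers, both inside its region, so they form a thin family of size $O(k)$.
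  By Lemma~\ref{lem:manacher}, we list in $O(k)$ time all maximal palindromes of $S$ that contain one of them.

  \medskip\noindent\textbf{Correctness.}
  If there is no chain, then $S$ has no palindrome of length $\mu$.
  Otherwise, by Lemma~\ref{lem:chain}(ii), some longest palindrome with a central part of length $\mu$ has the form $I=[x_j-e,\,x_j+\mu+e)$, where $x_j$ is a middle element of a chain $x_1<\cdots<x_t$.
  If $I$ lies in the region of this chain, Step~2 finds it.
  If not, assume by symmetry that $x_j-e<x_1-\delta$.
  Then $e>\delta$, so $I$ contains the marker $[x_1-\delta,\,x_1+\mu+\delta)$, and Step~3 finds it.
  Every interval produced in Steps~2 and~3 is a palindrome longer than $M$.
  We return the longest one over both values of $\mu$.
\end{proof}

\section{Algorithm for $(k,\ell)$-ELPS}

We now prove our main result.

\begin{theorem}\label{thm:main}
  A packed string $T\in\{0,\ldots,\sigma-1\}^n$ can be preprocessed deterministically in $O(n/\log_\sigma n)$ time and space so that the following holds.
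  Let $S=S_1\cdots S_k$, where each $S_i$ is a substring of $T$ or $\rev T$ given by its endpoints, or an explicit packed string.
  If the explicit strings have total length $\ell$, then an LPS of $S$ can be found in $O(k+\ell/\log_\sigma n)$ worst-case time.
  In particular, this bound holds for $(k,\ell)$-ELPS queries.
\end{theorem}

In view of Corollary~\ref{cor:concat}, what is missing is an LPS of each piece.
The structure of~\cite{MMSH} would provide it with $O(n)$ words.
To reach $O(n/\tau)$ time and space, we build a different structure from Theorem~\ref{thm:concat} itself.

Let $B$ be the largest power of two not exceeding $\max\{1,\frac18\log n\}$.
We divide $T$ into \emph{chunks} of length $B\tau$.
By padding $T$ with $O(\log^2 n)$ characters before all other preprocessing, we may assume that the last chunk is complete.

\subsection{Substrings of a Chunk}

\begin{lemma}\label{lem:chunk}
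  After $O(n/\tau)$-time preprocessing, an LPS of any substring of a chunk can be found in $O(1)$ time.
\end{lemma}

\begin{proof}
  For $e\ge0$ let $w_e=2^e\tau$.
  A \emph{window of level $e$} is an interval $[aw_e,(a+2)w_e)$ of $T$, where $a$ is an integer.
  There are $O(n/\tau)$ windows over all levels.
  A window of level $0$ consists of two pieces of length $\tau$, and a window of level $e+1$ is the concatenation of two windows of level $e$.
  Thus Lemma~\ref{lem:tools}(e) and Corollary~\ref{cor:concat} give an LPS of every window in $O(1)$ time each.
  For each level we build, in linear time, a structure for constant-time range maximum queries~\cite{BF} on the LPS lengths of its windows.

  A window of level $e$ is \emph{heavy} if it contains a palindrome of length at least $w_e$.
  A chunk contains fewer than $2B$ windows, and we record which of them are heavy in one bit mask.

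  Let $Q=[x,y)$ be a query interval inside a chunk.
  Let $e\ge0$ be the smallest level such that $Q$ contains no heavy window of level $e$.
  The value $e$ depends only on the mask and on $\lceil x/\tau\rceil$ and $\lfloor y/\tau\rfloor$, taken relative to the chunk.
  We read it from a table shared by all chunks, which is built in $O(n^{1/4}\,\mathrm{polylog}\,n)$ time.

  We claim that every palindrome in $Q$ is shorter than $3w_e$.
  Otherwise, take the central part $[u,v)$ of length $w_e$ or $w_e+1$ of a palindrome of length at least $3w_e$.
  That palindrome contains $[u-w_e,\,v+w_e)$.
  For $a=\lfloor u/w_e\rfloor$ we have
  \[
    [u,v)\subseteq[aw_e,(a+2)w_e)\subseteq[u-w_e,\,v+w_e)\subseteq Q.
  \]
  So $Q$ contains a heavy window of level $e$, a contradiction.

  By the claim, every palindrome in $Q$ lies in an interval of the form $[aw_{e+2},(a+2)w_{e+2})$.
  If that interval is not contained in $Q$, then the palindrome lies in the prefix $Q_1$ or the suffix $Q_2$ of $Q$ of length $\min\{|Q|,8w_e\}$.
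  One range maximum query handles all windows of level $e+2$ inside $Q$.
  It remains to handle $Q_1$ and $Q_2$.

  If $e=0$, each of them consists of at most $8$ pieces of length at most $\tau$, and we use Lemma~\ref{lem:tools}(e) and Corollary~\ref{cor:concat}.
  If $e>0$, let $M=w_{e-1}$.
  By the choice of $e$, a range maximum query on level $e-1$ finds a palindrome of length at least $M$ in $Q$.
  Hence only palindromes longer than $M$ matter in $Q_1$ and $Q_2$.
  We cut each of them into at most $16$ pieces of length at most $M$ and apply Theorem~\ref{thm:concat}.
  The answer is the longest palindrome found.
\end{proof}

\subsection{Arbitrary Substrings and Edited Strings}

\begin{lemma}\label{lem:internal}
  After $O(n/\log_\sigma n)$-time preprocessing, an LPS of any substring of $T$ can be found in $O(1)$ time.
\end{lemma}

\begin{proof}
  We use the standard two-part decomposition for range products (see~\cite{AS}).
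  Place a balanced binary tree with dyadic ranges over the $N=O(n/(B\tau))$ chunks.
  For each node, we store an LPS of every prefix and every suffix of its substring that consists of whole chunks.
  Each entry is obtained from the previous one in $O(1)$ time by Lemma~\ref{lem:chunk} and Corollary~\ref{cor:concat}.
  There are $O(N\log n)=O(n/\tau)$ entries.

  A range of at least two chunks is a suffix of some node followed by a prefix of its sibling.
  The node is determined by the highest bit in which the indices of the first and last chunk differ, and a table of size $O(N)$ gives this bit.
  Thus any substring of $T$ is a concatenation of at most two stored substrings and at most two substrings of chunks.
  We apply Lemma~\ref{lem:chunk} to the latter, and Corollary~\ref{cor:concat} to these at most four pieces.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  We build the structures of Lemmas~\ref{lem:tools} and~\ref{lem:internal}.
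  Given a query, we drop the empty parts and cut the explicit strings into pieces of length at most $\tau$.
  Then $S$ has $O(k+\ell/\tau)$ pieces.
  An LPS of each piece is found in $O(1)$ time by Lemma~\ref{lem:tools}(e) or Lemma~\ref{lem:internal}.
  For a substring of $\rev T$, we mirror the answer for the corresponding substring of $T$.
  Corollary~\ref{cor:concat} now gives an LPS of $S$ in $O(k+\ell/\tau)$ time.
  Finally, the string obtained by $k$ block edits is a concatenation of $k+1$ substrings of $T$ and $k$ explicit strings.
\end{proof}

\subsection{Optimality}

For words of $\Theta(\log n)$ bits, none of the bounds of Theorem~\ref{thm:main} can be improved by a deterministic algorithm.
\begin{itemize}
  \item \emph{Space.}
    Appending a string $X$ of length $n$ gives an LPS of length $2n$ iff $X=\rev T$.
    So the answers for single block edits determine $T$.
    The structure, including any copy of $T$ that it uses, needs $n\log\sigma$ bits.
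  \item \emph{Query time.}
    Let $T=\mathtt a^n$ and $k\le n/2$, and insert runs of $\mathtt a$ of total length $\ell$ at $k$ distinct interior positions.
    The answer changes if any one edit also deletes a character.
    It also changes if any inserted character, other than the middle character of the result, becomes $\mathtt b$.
    Hence $\Omega(k+\ell/\log_\sigma n)$ words of the query must be read.
  \item \emph{Preprocessing time.}
    Let $T=\mathtt a^n$ and take an edit that changes nothing.
    For the same reason, the preprocessing and this query together must read all but $O(1)$ words of $T$.
    If the query takes $o(n/\log_\sigma n)$ time, the preprocessing takes $\Omega(n/\log_\sigma n)$ time.
\end{itemize}

Manacher's algorithm needs only character comparisons, so one may ask whether the integer alphabet is needed here.
The next lemma shows that it is.

\begin{lemma}
  Suppose that characters come from an ordered alphabet and can be accessed only by comparing two of them.
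  If a deterministic algorithm answers every query for one block deletion with $O(1)$ comparisons, then its preprocessing makes $\Omega(n\log n)$ comparisons in the worst case.
\end{lemma}

\begin{proof}
  Let each query make fewer than $L$ comparisons, and let $N=\lfloor n/(2L)\rfloor$.
  Our characters are pairs of integers in lexicographic order.
  For a permutation $\pi$ of $\{1,\ldots,N\}$, let $T_\pi=X_1\cdots X_NY_1\cdots Y_N$, padded to length $n$ with distinct larger characters, where
  \[
    X_i=(1,2i)(2,2i)\cdots(L,2i),\qquad
    Y_j=(L,2\pi(j)+1)\cdots(2,2\pi(j)+1)(1,2\pi(j)+1).
  \]
  Call $(h,2\pi(j))$ the \emph{partner} of the character $(h,2\pi(j)+1)$ of $Y_j$.
  Replacing a character by its partner affects no comparison except the one between these two positions.

  Suppose that for some $\pi$ and $j$ the preprocessing compares no character of $Y_j$ with its partner.
  Replace all characters of $Y_j$ by their partners, and query the deletion of everything between $X_{\pi(j)}$ and $Y_j$.
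  The edited string has a palindrome of length $2L$.
  The query leaves one of the $L$ pairs uncompared, so restoring that character changes neither the preprocessing nor the query.
  But then only $L-1$ characters are repeated, each exactly twice, and no palindrome has length $2L$ or more.
  This is a contradiction.

  So, for every $\pi$ and $j$, the preprocessing of $T_\pi$ compares some character of $Y_j$ with its partner.
  If $T_{\pi'}$ produces the same outcomes, then $2\pi(j)<2\pi'(j)+1$ for all $j$, which forces $\pi=\pi'$.
  The decision tree of the preprocessing thus has at least $N!$ leaves.
\end{proof}

\subsection{Reverse-Complement Palindromes}

Let $a\mapsto\bar a$ be an involution of the alphabet that can be evaluated in $O(1)$ time, such as the Watson--Crick complement.
A string $a_1\cdots a_m$ is a \emph{reverse-complement palindrome} if it equals $\bar a_m\cdots\bar a_1$.

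\begin{corollary}
  A longest reverse-complement palindrome after $k$ block edits can be found within the bounds of Theorem~\ref{thm:main}.
\end{corollary}

\begin{proof}
  Let $\#$ be a new character, and let $\varphi$ be the morphism with $\varphi(a)=\#\,a\,\bar a\,\#$.
  Since $\rev{\varphi(a)}=\varphi(\bar a)$, a string $W$ is a reverse-complement palindrome iff $\varphi(W)$ is a palindrome.

  Let $S$ be the edited string.
  Of the two neighbors of an interior position of $\varphi(S)$, exactly one is $\#$.
  Hence a palindrome of length at least $2$ has even length, and its center lies between two images of characters or in the middle of one image.
  If it is maximal, it has the form $\varphi(W)$ or $\#\varphi(W)\#$, where $W$ is a possibly empty reverse-complement palindrome in $S$.
  So if an LPS of $\varphi(S)$ has length $\lambda$, the required length is $\lfloor\lambda/4\rfloor$, and the center of the LPS gives the position.

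  We apply Theorem~\ref{thm:main} to $\varphi(T)$.
  Block edits of $T$ become block edits of $\varphi(T)$, and a table evaluates $\varphi$ on $\tau$ characters at a time when $\tau>1$.
\end{proof}

\section{Conclusions and Future Work}

We showed that an LPS after $k$ block edits with new blocks of total length $\ell$ can be found in $O(k+\ell/\log_\sigma n)$ time, after deterministic preprocessing in $O(n/\log_\sigma n)$ time and space.
This determines the complexity of the problem on the word RAM with logarithmic word size.
Two questions remain open.
\begin{itemize}
  \item[(1)] What is the optimal time per edit when the edits are permanent?
    Section~\ref{sec:concat} accesses pieces only through operations (a)--(d) of Lemma~\ref{lem:tools}, so it applies to any dynamic or compressed representation that supports them.
  \item[(2)] Can a longest square, or a longest gapped palindrome, be found after $k$ edits within the same bounds?
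\end{itemize}

\end{document}
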